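\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}{\par\smallskip\noindent{\em Proof.} }
\newcommand{\done}{\hfill$\Box$\par\medskip}
\begin{document}
\begin{center}
{\Large\bf THE DOUBLE JUMP IN EXISTENTIAL\\[2mm] MONADIC LOGIC}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\section{Summary of Results}

Erd\H{o}s and R\'enyi \cite{ER} found that $G(n,c/n)$ acquires a giant
component as $c$ passes $1$. Shelah and Spencer \cite{SS} showed that this
event has a logical counterpart. For $c<1$ every monadic second order (MSO)
sentence has a limiting probability, while for $c>1$ some MSO sentence has
none. Their sentence quantifies over paths inside negations and other
quantifiers, and uses this freedom to do arithmetic.

We show that convergence already fails for {\em existential} monadic (EMSO)
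sentences, and that the failure begins as soon as $p$ leaves the critical
window. We also determine the $p$ for which the full MSO convergence law
holds. Throughout, $p=p(n)$, $G=G(n,p)$ and
\[ \lambda(n)=n^{1/3}(np-1). \]

\st{Theorem 1.} Suppose that $np\to c$ with $1\le c<\infty$, that
$\lambda(n)\to\infty$, and that $\lambda(n+1)=O(\lambda(n))$. For every
$\eta>0$ there is an EMSO sentence $A$ with
\[ \liminf_{n\to\infty}\Pr[G\models A]\le\eta,\qquad
   \limsup_{n\to\infty}\Pr[G\models A]\ge1-\eta. \]

When $c>1$ both conditions on $\lambda$ are automatic. So {\em the EMSO
convergence law fails in $G(n,c/n)$ for every $c>1$.}

Call $p$ {\em exceptional} if $\lambda(n)\to\infty$ and, for every
computable $g$, there is an integer $x\ge1$ such that no $\lambda(n)$ lies in
$[x,g(x)]$. A computable $p$ is never exceptional. Neither is a $p$ with
$\lambda(n+1)=O(\lambda(n))$, nor one with $\lambda$ bounded below by a
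computable function tending to infinity. By complementation it is enough to
consider $p\le1/2$.

\st{Theorem 2.} Let $p\le1/2$ be any function that is not exceptional. The
MSO convergence law holds for $G(n,p)$ if and only if one of the following
holds.
\begin{itemize}
\item[(a)] $np\to0$, and $n^{k+1}p^k$ has a limit in $[0,\infty]$ for every
$k\ge1$.
\item[(b)] $np\to c$ with $0<c<1$.
\item[(c)] $np\to1$, and $\lambda(n)$ has a limit in $[-\infty,\infty)$.
\end{itemize}
Suppose also that $np$ is bounded, and that $\lambda(n+1)=O(\lambda(n))$ in
case $\lambda(n)\to\infty$. Then the same conditions characterize the EMSO
convergence law.

\medskip
Some restriction on the gaps of $\lambda$ is unavoidable in both theorems.

\st{Theorem 3.} There is a $p$ with $np\to1$ and $\lambda(n)\to\infty$ for
which the MSO convergence law holds.

\medskip
The undecidability theorem of \cite{SS} needs no such restriction.

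\st{Theorem 4.} Let $p\le1/2$ and $\lambda(n)\to\infty$. No algorithm
separates the MSO sentences with limiting probability $0$ from those with
limiting probability $1$.

\medskip\noindent{\em Earlier work.} First order convergence at $p=c/n$ is due
to Lynch \cite{Ly1}; see also \cite{SS}. MSO convergence was disproved for
$p=1/2$ by Kaufmann and Shelah \cite{KS}, and for $p=n^{-\alpha}$,
$0<\alpha<1$, by Tyszkiewicz \cite{Ty}. The corresponding EMSO results are due
to Le Bars \cite{LB} and to Egorova and Zhukovskii \cite{EZ}. I know of no
earlier failure of EMSO convergence with $np$ bounded and convergent.

On the positive side of Theorem 2, case (b) is from \cite{SS}, and for case
(a) see \cite{OZ}. MSO convergence at $p=1/n$ is credited in \cite{EZ} to
{\L}uczak, who discusses the phase transition in logic in \cite{Lu}. I have not
been able to consult his treatment. I therefore claim no priority for the
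statements about full MSO with $np\to1$, and prove them because the
classification needs them. The main new result is Theorem 1.

Its proof uses no arithmetic. We find in $G$ a uniformly random cubic graph,
with independently colored vertices, that an existential sentence can identify.
In this graph a certain maximum and a certain minimum are, up to bounded
errors, fixed multiples of the same logarithm. The sentence asks whether a
member of a fixed arithmetic progression fits between them. A squeeze between
two thresholds also drives the proof in \cite{EZ}, with quite different
structures.

One range is left open. I do not know whether EMSO convergence fails when
$np\to\infty$ and $np=n^{o(1)}$. Also, the sentence in Theorem 1 depends on
$c$, on $\eta$, and on the constant in $\lambda(n+1)=O(\lambda(n))$.

\medskip\noindent{\em Description of Theories.} First order formulas use
equality, adjacency and quantifiers over vertices. MSO, called {\em somtog} in
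\cite{SS}, adds quantifiers over sets of vertices. An EMSO sentence has the
form $\exists X_1\cdots\exists X_k\,\varphi$ with $\varphi$ first order. A
{\em convergence law} says that $\Pr[G\models A]$ has a limit for every
sentence $A$ of the language. We write w.h.p.\ for ``with probability tending
to $1$''. The {\em core} of a graph is its largest subgraph of minimum degree
at least $2$. PGW$(t)$ is the Galton--Watson tree with Poisson$(t)$ offspring.

\section{The Monadic World Before and During the Double Jump}

Fix a quantifier depth. The {\em type} of a graph, possibly with one or two
marked vertices, is the set of MSO sentences of that depth which it satisfies.
There are finitely many types. We use two standard facts \cite{Co,Ma}. If
pieces are joined at their marked vertices in a fixed pattern, their types
determine the type of the result. Also, the type of a graph is determined by
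the number of components of each type, counted up to a fixed threshold.

In case (a), $G$ is w.h.p.\ a forest. The number of components isomorphic to a
given tree tends to $0$, to infinity, or to a Poisson variable, and the Poisson
limits are independent \cite{ER}. So the type converges in distribution. Case
(b) is Theorem 3 of \cite{SS}, whose proof uses only $np\to c$.

\subsection{The Critical Window}

A component is {\em complex} if it has more edges than vertices. Let $X$ be the
union of the complex components of $G$. Its {\em excess} is $e(X)-v(X)$. We use
the following results (\cite{JKLP}, especially (13.17), and
\cite[Chapter 5]{JLR}). If $\lambda(n)\to\lambda\in\mathbb R$, the excess
converges in distribution to a law $(\rho_r(\lambda))_{r\ge0}$, and
$v(X)n^{-2/3}$ is bounded in probability. The function $\rho_0$ is analytic and
decreases from $1$ to $0$ on $\mathbb R$, hence does so strictly.

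\st{Proposition 5.} If $np\to1$ and $\lambda(n)\to\lambda\in[-\infty,\infty)$,
the type of $G$ converges in distribution to a law depending only on $\lambda$.

\pf For an unlabelled graph $J$ put $w(J)=e^{-v(J)}/\aut(J)$.

{\em Step 1.} We show that, conditionally on $X=\emptyset$, the type of $G$ has
a limit law $\nu_0$ that does not depend on $\lambda$. The conditioning event
has probability bounded away from $0$. So each fixed tree still occurs as a
component unboundedly often.

The probability of $X=\emptyset$ changes by $o(1)$ when $n$ changes by a
constant. Conditional factorial moments therefore show that the numbers of
components isomorphic to fixed unicyclic graphs $J$ tend to independent Poisson
variables with means $w(J)$. Moreover, if $J$ is unicyclic with $m\le n$
vertices, the unconditional expected number of such components is
\[ \frac{(n)_m}{\aut(J)}\,p^m(1-p)^{mn-m^2/2-3m/2}
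\le w(J)\exp\Big(O(1)+\frac{(np-1)m^2}{2n}-\frac{m^3}{6n^2}\Big)=O(w(J)), \]
uniformly in $J$. For a type $\tau$ let $w_\tau$ be the sum of $w(J)$ over the
connected unicyclic $J$ of that type. If $w_\tau=\infty$, the number of
unicyclic components of type $\tau$ tends to infinity in probability. For the
other $\tau$ these numbers tend, by dominated convergence, to independent
Poisson variables with means $w_\tau$. This gives $\nu_0$ and settles the case
$\lambda=-\infty$.

{\em Step 2.} Fix $r\ge1$. Let $\mathcal J_{r,\tau}$ be the set of graphs of
excess $r$ and type $\tau$ with all components complex. We claim that there are
$e_r>0$ and a law $\nu_r$ on types such that
\begin{equation}\label{lap}
\sum_{J\in\mathcal J_{r,\tau}}w(J)e^{-sv(J)}=(e_r\nu_r(\tau)+o(1))(2s)^{-3r/2}
\qquad(s\downarrow0).
\end{equation}
Define $t<1$ by $te^{-t}=e^{-1-s}$, so that $1-t\sim\sqrt{2s}$. Each $J$ arises
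from one of finitely many multigraphs $K$ of minimum degree at least $3$ by
placing a rooted tree at each vertex and a sequence of rooted trees along each
edge. The total weight belonging to $K$ is $t^{v(K)}(1-t)^{-e(K)}/\aut(K)$,
where automorphisms act on half-edges. After normalization the trees are
independent PGW$(t)$ trees, and each sequence independently has length $\ell$
with probability $(1-t)t^\ell$. We must discard the outcomes that are not simple
graphs, but these have probability $o(1)$. Since $e(K)\le3r$, with equality
exactly when $K$ is cubic, only cubic $K$ matter.

It remains to see that the type of the sequence on one edge has a limit law as
$t\uparrow1$. As in Lynch's work on random words \cite{Ly2}, appending trees one
at a time gives a finite Markov chain on types. Its matrix $P_t$ is continuous
on $(0,1]$, by Scheff\'e's lemma, and has the same zero entries for all such
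$t$. The closed classes are thus independent of $t$, so the Ces\`aro limit
$\Pi_t$ of the powers of $P_t$ is continuous in $t$. As $I-P_1+\Pi_1$ is
invertible,
\[ (1-t)\sum_{\ell\ge0}t^\ell P_t^\ell
=\Pi_t+(1-t)\big(I-t(P_t-\Pi_t)\big)^{-1}(I-\Pi_t)\longrightarrow\Pi_1. \]
This proves (\ref{lap}).

{\em Step 3.} Let $\lambda$ be finite and $C$ fixed. Uniformly over
$J\in\mathcal J_{r,\tau}$ with $m=xn^{2/3}\le Cn^{2/3}$ vertices,
\begin{align*}
\Pr[X\cong J]&=\frac{(n)_m}{\aut(J)}\,p^{m+r}(1-p)^{mn-m^2/2-3m/2-r}
 \big(\rho_0(\lambda-x)+o(1)\big)\\
&=n^{-r}w(J)\Big(e^{-x^3/6+\lambda x^2/2-\lambda^2x/2}\rho_0(\lambda-x)+o(1)\Big).
\end{align*}
Consider the measure that puts mass $n^{-r}w(J)$ at $v(J)n^{-2/3}$ for each
$J\in\mathcal J_{r,\tau}$. By (\ref{lap}) and the continuity theorem for Laplace
transforms, it tends to $\nu_r(\tau)$ times an absolutely continuous measure
that does not depend on $\tau$. Integrating and then letting $C\to\infty$ gives
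$\Pr[X\in\mathcal J_{r,\tau}]\to\rho_r(\lambda)\nu_r(\tau)$. Given $X$, the rest
of $G$ is $G(n-m,p)$ conditioned to have no complex component. By Step 1 its
type has limit law $\nu_0$, independently of $X$. \done

\noindent{\em Proof of Theorem 3.} Let $f_A(k)$ be the limiting probability of
$A$ when $\lambda(n)=k$. Enumerate the sentences, and choose $k_1<k_2<\cdots$ so
that $f_A(k_i)$ converges for every $A$. Choose increasing $n_i\ge k_i^6$ so
that, for $n\ge n_i$ and $\lambda(n)=k_i$, each of the first $i$ sentences $A$
has probability within $1/i$ of $f_A(k_i)$. Set $\lambda(n)=k_i$ for
$n_i\le n<n_{i+1}$. \done

\subsection{What Remains of Theorem 2}

Suppose that the EMSO convergence law holds. The sentence ``there is a
triangle'' forces $np$ to have a limit $c\in[0,\infty]$. If $c=0$, the sentences
``there is a path with $k$ edges'' force (a). If $c=1$, consider the sentence
``some set induces a graph of minimum degree at least $2$ with a vertex of
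degree at least $3$''. It says that $X\ne\emptyset$, so it forces $\lambda(n)$
to have a limit in $[-\infty,\infty]$.

Thus, outside (a)--(c), only the case $\lambda(n)\to\infty$,
$np\to c\in[1,\infty]$ remains. We treat it for EMSO in \S4 and for MSO in \S5.

\section{A Random Cubic Graph in Disguise}

For even $N$ let $\Gamma_N$ be the cubic multigraph obtained by giving each of
$N$ vertices three half-edges and pairing these uniformly at random. Each vertex
is, independently, {\em red} with probability $1/64$. Loops and double edges
count as cycles. We now extract such a graph from $G$.

\subsection{The Construction}

A {\em fork} is a rooted tree consisting of a root and two pendant paths with
$i$ and $j$ further vertices, $1\le i<j$. The construction has three parameters:
a finite set $\mathcal T$ of forks, and integers $R\ge0$ and $L\ge2$.

\smallskip\noindent{\em Thinning.} A vertex $x$ is a {\em seed} if there is a
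bridge $xy$ whose $y$-side, rooted at $y$, is isomorphic to a member of
$\mathcal T$. Let $W$ be the set of vertices at distance greater than $R$ from
every seed. Let $H$ be the core of $G[W]$.

\smallskip\noindent{\em Tossing coins.} Call a pair of vertices {\em mixed} if
exactly one of them has degree $2$ in $G$. A vertex $v$ is {\em good} if it has
degree $3$ in $H$ and each of the three walks $x_1,x_2,\dots$ leaving $v$ in $H$
satisfies two conditions:
\begin{itemize}
\item $x_1,\dots,x_{4L+2}$ have degree $2$ in $H$;
\item at least two of the pairs $(x_{2i-1},x_{2i})$, $1\le i\le L$, are mixed.
\end{itemize}
The path $x_1\cdots x_{2L}$ is a {\em stub} of $v$. The first two mixed pairs of
a stub each give a bit, equal to $1$ if the member of degree $2$ in $G$ comes
first. (This is von Neumann's way of making a fair coin.) We color $v$ red if
all six of its bits are $1$. A vertex of degree at least $3$ in $H$ that is not
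good is {\em bad}.

\smallskip\noindent{\em Cleaning.} Delete the bad vertices from $H$, and let
$H'$ be the core of what remains. Discard the components of $H'$ that are
cycles, and suppress the vertices of degree $2$. The result is a colored cubic
multigraph $\Gamma(G)$. Let $N$ be its number of vertices.

\st{Proposition 6.} For each $c\ge1$ one can choose $\mathcal T,R,L$ and
$\gamma>0$ so that, if $np\to c$ and $\lambda(n)\to\infty$, then w.h.p.\
$\gamma\lambda(n)^3\le N\le\lambda(n)^3/\gamma$.

\medskip
The proof is in \S6. From now on the parameters are chosen in this way.

\st{Lemma 7.} Given $N$, the colored multigraph $\Gamma(G)$ is distributed, up
to isomorphism, as $\Gamma_N$.

\pf First consider any rewiring of the edges of $H$ that keeps the graph simple
and preserves all degrees. A tree hanging from a bridge contains no vertex of
$H$, before or after the rewiring, so the seeds do not change. Paths of length
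at most $R$ from seeds avoid $W$, so $W$ does not change. Nor does the vertex
set of the core of $G[W]$.

The interior of the path in $H'$ representing an edge of $\Gamma(G)$ consists of
a stub, a {\em middle} with at least two vertices, and another stub. We allow
two operations. We may reattach the $3N$ stubs to the $3N$ ends of middles by
any bijection. We may also reverse any of the $6N$ mixed pairs that supply the
bits of the vertices of $\Gamma(G)$. Both are rewirings of the kind just
considered.

The paths of $H$ leaving bad vertices are untouched, so bad vertices stay bad. A
middle either has no vertex of $H$-degree $3$, or has at least $2L+2$ vertices
before the first such vertex, counting from either end. In the second case these
include that vertex's stub. Hence good vertices stay good. It follows that the
construction, applied to the new graph, finds the same vertex set for $H'$, the
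same middles, and the same stubs up to the reversals.

The operations therefore partition the graphs into classes, each parametrized by
a bijection and $6N$ bits. All graphs in a class have the same number of edges,
so they are equally likely. Within a class the stubs are thus uniformly paired,
and the bits are independent and fair. \done

\subsection{What an Existential Sentence Can Say}

Label the half-edges of a colored cubic multigraph with letters from a finite
alphabet. The {\em kind} of a vertex is its color together with the multiset of
its three letters. A {\em labelling property} asserts that there is a labelling
in which the two letters on each edge form a permitted pair and finitely many
conditions of the following form hold: the number of vertices with kind in a
given list is at most, or at least, a given constant. Letters can also encode
finite labels on vertices and on directed edges.

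\st{Lemma 8.} For every labelling property there is an EMSO sentence that holds
in a graph $G$ exactly when $\Gamma(G)$ has the property.

\pf We first certify a core. Given a vertex set $Z$, guess $Y\subseteq Z$ and a
proper coloring of $G[Z\setminus Y]$ by residues mod $3$. Direct each edge
inside $Z\setminus Y$ from residue $i$ to residue $i-1$, and direct each edge
between $Z\setminus Y$ and $Y$ towards $Y$. Require that $G[Y]$ have minimum
degree at least $2$, and that each vertex of $Z\setminus Y$ have outdegree at
most $1$. These are first order conditions.

The true core of $G[Z]$ satisfies them, with depths in the remaining trees as
residues. Conversely, if they hold, each component $C$ of $G[Z\setminus Y]$ has
$e(C)+e(C,Y)\le v(C)$. So $C$ is a tree with at most one edge to $Y$, or is
unicyclic with no edge to $Y$. Hence $Y$ is the core, except that some
components which are cycles may be missing. These play no part in $\Gamma(G)$.

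The set $W$ is first order definable, and so are goodness and color once $H$ is
given. Two core certificates therefore give $H'$, up to cycle components.

Now give each vertex of degree $2$ in $H'$ either a blank, or an ordered pair of
letters and a residue mod $3$. Require that neighbors of vertices of degree $3$
are not blank, and that adjacent vertices of degree $2$ are both blank or carry
the same pair. Require also that any two or three consecutive nonblank vertices
of degree $2$ have distinct residues. Each edge of $\Gamma(G)$ then carries one
ordered pair and one direction, both visible at either end. This encodes an
arbitrary labelling, and the conditions on it are first order. \done

\subsection{Properties of the Cubic Graph}

For the absolute integer $F$ of the next proposition, call a multigraph an
{\em expander} if at least $|S|/F$ edges leave every set $S$ containing at most
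half the vertices. The proof of the proposition is in \S6.

\st{Proposition 9.} There is an integer $F$ such that $\Gamma_N$ is w.h.p.\ an
expander. For every $\eta>0$ there are $k$ and $a$ such that, for all large even
$N$, the following hold with probability at least $1-\eta$.
\begin{itemize}
\item[(i)] Every red cycle has length less than $a$. The largest number of
vertices on a red path is within $a$ of $\frac15\log_2N$.
\item[(ii)] There are two disjoint cycles of length at most $k$. The least
number of vertices on a path joining two such cycles is within $a$ of
$\log_2N$.
\end{itemize}

\st{Lemma 10.} Let $b$ be an integer function on the vertices of an expander,
with $\sum b=0$ and $|b|\le K$. There is an integer flow, of absolute value at
most $KF$ on each edge, whose net outflow at each vertex $v$ is $b(v)$.

\pf Every set $S$ has $|\sum_Sb|\le K\min(|S|,|S^c|)\le KF\,e(S,S^c)$. Apply the
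max-flow min-cut theorem. \done

A bounded flow is a labelling, and its existence forces $\sum b=0$. This is how
our sentence will compare the sizes of two sets.

\section{The Existential World After the Double Jump}

We prove Theorem 1. Put $\tau=\tau(n)=\frac35\log_2\lambda(n)$. By Proposition
6, w.h.p.\ $N\to\infty$ and $\log_2N=5\tau+O(1)$. By Lemma 7 and Proposition 9
there are integers $k,a$ such that, for large $n$, the following hold in
$\Gamma(G)$ with probability at least $1-\eta$:
\begin{equation}\label{typ}
\begin{gathered}
\mbox{it is an expander with no red cycle of length $a$ or more,}\\
|M-\tau|\le a,\qquad |D-5\tau|\le a.
\end{gathered}
\end{equation}
Here $M$ is the maximum in (i) and $D$ is the minimum in (ii). Increasing $a$,
we may also assume that $\tau(n+1)\le\tau(n)+a$ for large $n$.

Let $A$ be the EMSO sentence given by Lemma 8 for the labelling property which
asserts that the following objects exist.
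\begin{enumerate}
\item A set $P$ of red vertices carrying residues mod $6a$, and a set of
directed edges within $P$, each raising the residue by $1$. One vertex has
indegree $0$ and residue $1$. Another has outdegree $0$ and residue $0$. All
other indegrees and outdegrees in $P$ equal $1$.
\item Disjoint nonempty sets $C_1,C_2$ of at most $k$ vertices each, and a
$2$-regular spanning subgraph on each of them.
\item A vertex set $B$, and a set of edges within $B$ with exactly two vertices
of odd degree, one in $C_1$ and one in $C_2$.
\item A vertex $v_0$, and an integer flow bounded by $(11a+6)F$ with net outflow
\[ \mathbf 1_B-5\cdot\mathbf 1_P-11a\cdot\mathbf 1_{\{v_0\}}. \]
\end{enumerate}

We claim that, when (\ref{typ}) holds and $n$ is large, $G\models A$ if and only
if
\begin{equation}\label{fit}
\mbox{some positive multiple $j$ of $6a$ has $j\le M$ and $D\le5j+11a$.}
\end{equation}
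Suppose $G\models A$. By item 1, $P$ consists of a red path and some red cycles,
and the number of vertices in each is a multiple of $6a$. There are no such
cycles, so $j=|P|$ is a multiple of $6a$ with $j\le M$. By items 2 and 3, $B$
contains a path joining two disjoint cycles of length at most $k$, so
$D\le|B|$. By item 4, $|B|=5j+11a$.

Conversely, given $j$, take a red path with $j$ vertices and a connecting path
with $D$ vertices. Enlarge the vertex set of the latter to a set $B$ of size
exactly $5j+11a$. Lemma 10 supplies the flow. This proves the claim.

Let $i$ be a large integer. If $6ai+a\le\tau\le6ai+2a$, then $j=6ai$ satisfies
(\ref{fit}), since $j\le\tau-a\le M$ and $D\le5\tau+a\le5j+11a$. If instead
$6ai+3a\le\tau\le6ai+4a$, then $M\le6ai+5a$. Every multiple $j\le M$ of $6a$ is
then at most $6ai$, and
\[ 5j+11a\le30ai+11a<5\tau-a\le D. \]
So (\ref{fit}) fails.

Since $\tau(n)$ tends to infinity with upward steps of at most $a$, both cases
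occur for infinitely many $n$. In the first $\Pr[G\models A]\ge1-\eta$, and in
the second $\Pr[G\models A]\le\eta$. \done

\section{The Full Monadic World After the Double Jump}

We complete the proof of Theorem 2 and prove Theorem 4. The plan is that of
\cite{SS}: do arithmetic on a set whose size is roughly known, and ask for the
parity of a very slowly growing function of that size.

\subsection{Arithmetic in an Expander}

A {\em frame} is a vertex set $U$ such that $G[U]$ is obtained from a cubic
expander $\Gamma_U$ by subdividing every edge at least twice. A half-edge of
$\Gamma_U$ is represented by the first subdividing vertex on it. So MSO can
quantify over sets of vertices, edges and half-edges of $\Gamma_U$.

For vertex sets $S,T$ of a cubic multigraph, write $S\preceq T$ if some integer
flow bounded by $F$ has net outflow $\mathbf 1_S-\mathbf 1_{T'}$ with
$T'\subseteq T$. This relation is MSO definable and implies $|S|\le|T|$. In an
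expander it is equivalent to $|S|\le|T|$, by Lemma 10. Conversely, if every $S$
has $S\preceq S^c$ or $S^c\preceq S$, the multigraph is an expander. Thus being a
frame is an MSO property, and in a frame MSO can compare sizes.

Let $h(U)$ be the largest order of a complete minor of $\Gamma_U$, and let
$N=v(\Gamma_U)$. By Alon, Seymour and Thomas \cite{AST}, an $N$-vertex graph with
no $K_h$ minor can be separated into two parts of size at most $2N/3$ by
deleting at most $h^{3/2}N^{1/2}$ vertices. In a cubic expander such a separator
has at least $N/(12F)$ vertices. So for large $N$,
\begin{equation}\label{had}
N^{1/4}\le h(U)\le N.
\end{equation}

A complete minor is specified by a subgraph whose components are the branch
sets, a set $S$ containing one vertex of each branch set, and a set of edges
containing exactly one between each two branch sets. The half-edges of this last
set correspond to the ordered pairs of distinct elements of $S$. Hence MSO can
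quantify over binary relations on $S$. It can therefore order $S$ and describe
the $|S|\times|S|$ table of a computation of a given Turing machine. Using
$\preceq$, it can also say that $|S|=h(U)$.

Let $g^*$ be computable and nondecreasing. There is a machine which, started on
a blank tape, enters a special state at times $t_1<t_2<\cdots$ with
$t_{j+1}>g^*(t_j)$. After each visit it computes, from the amount of tape used,
an upper bound $u$ on the elapsed time, and then waits for more than $g^*(u)$
steps. (This is Ladner's delayed diagonalization \cite{La}.) We obtain an MSO
formula $\mathrm{Even}(U)$ saying that the number of $j$ with $t_j<h(U)$ is even.

\subsection{Bounded Average Degree}

Let $np\to c<\infty$ and $\lambda(n)\to\infty$. As $p$ is not exceptional, there
is a computable $g$, which we may take nondecreasing, such that each interval
$[x,g(x)]$ contains some $\lambda(n)$. Take $g^*(x)=g(x^3)^4$.

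Let $U$ be the vertex set of $H'$ without its cycle components. It is MSO
definable. By \S3 and (\ref{had}), w.h.p.\ $U$ is a frame with
$\lambda(n)^{1/2}\le h(U)\le\lambda(n)^4$. Choose $n_j$ with
$t_j^3\le\lambda(n_j)\le g(t_j^3)$. Along this sequence, w.h.p.\
$t_j<h(U)<t_{j+1}$. So the probability that $U$ is a frame satisfying
$\mathrm{Even}(U)$ tends to $1$ along even $j$ and to $0$ along odd $j$.

\subsection{Unbounded Average Degree}

Let $np\to\infty$ and $p\le1/2$. We no longer have a canonical frame, so we make
a frame certify that it is large. The use of distinct neighborhoods for this is
in the spirit of \cite{KS}.

Call a frame $U$, with $B=V(\Gamma_U)$, {\em large} if there is a set $Q$ disjoint
from $B$ with the following two properties. The vertices of $Q$ have pairwise
distinct neighborhoods in $B$. Deleting $B$, $Q$ and all neighbors of $Q$ from
$G$ leaves a forest. This is an MSO property.

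\st{Lemma 11.} W.h.p.\ a large frame exists, and every large frame has
$|B|\ge\frac12\log_2\log_2\log_2n$.

\pf Put $s=\log_2\log_2n$ and fix $B,Q$ with $|B|+|Q|\le s$. Note that
$(1-p)^s\ge1/\log_2n$. Except with probability $e^{-\Omega(n/\log n)}$, there are
$m\ge n(1-p)^s/2$ other vertices with no neighbor in $Q$. Considering $ps\le1$
and $ps>1$ separately shows that $mp\to\infty$. So, except with probability
$e^{-\Omega(m)}$, these vertices span at least $m$ edges. There are only
$n^{O(s)}$ choices of $B,Q$. Hence w.h.p.\ every large frame has
$|B|+2^{|B|}\ge|B|+|Q|>s$, which gives the bound.

For existence put $q=\lceil2\ln(np)/p\rceil=o(n)$. We find a frame and a set $Q$
of size $q$ with distinct neighborhoods in $B$, without examining any pair
between $Q$ and the complement of $B$.

Suppose first that $p\le1/\ln n$. Apply \S3, with $c=2$, to the graph on the first
$\lfloor2/p\rfloor$ vertices. W.h.p.\ this gives a frame with $|B|=\Theta(1/p)$.
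Each remaining vertex has exactly three neighbors in $B$ with probability bounded
away from $0$, and the triple is then uniform. Since $q\le3/p^2$, there are at
least $2q$ possible triples. Until $q$ triples have appeared, each vertex thus
gives a new one with probability bounded away from $0$. As $q=o(n)$, w.h.p.\ we
obtain $Q$.

Suppose next that $p>1/\ln n$. Fix a cubic expander on
$N=2\lceil(\ln\ln n)^2\rceil$ vertices and subdivide each edge twice. A given set
of $4N$ vertices induces this graph with probability at least
$p^{8N^2}=n^{-o(1)}$. So w.h.p.\ one of $\lfloor n/8N\rfloor$ disjoint sets in
the first half of the vertices does. A vertex in the second half has any given
neighborhood in $B$ with probability at least $p^N=n^{-o(1)}$. So w.h.p.\ all
$2^N\ge q$ neighborhoods occur, and we obtain $Q$.

Finally, each vertex outside $B\cup Q$ has no neighbor in $Q$ with probability at
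most $(np)^{-2}$. These events are independent of each other and of $G-Q$. The
expected number of cycles that survive the deletion is therefore at most
$\sum_{\ell\ge3}(np)^\ell(np)^{-2\ell}=o(1)$. \done

By (\ref{had}), w.h.p.\ every large frame has
$(\log_2\log_2\log_2n)^{1/5}\le h(U)\le n$. Let $g^*(x)$ be the least $n$ for
which the lower bound exceeds $x$, and put $n_j=g^*(t_j)$. Along this sequence,
w.h.p.\ all large frames have $t_j<h(U)<t_{j+1}$. The sentence ``some large frame
$U$ satisfies $\mathrm{Even}(U)$'' has probability tending to $1$ along even $j$
and to $0$ along odd $j$. This completes the proof of Theorem 2. \done

\noindent{\em Proof of Theorem 4.} Pass to subsequences on which $np$ converges in
$[1,\infty]$. By \S3 and Lemma 11, for each fixed $h$ there is w.h.p.\ a frame
with $h(U)>h$. Given a machine, consider the sentence ``there is a frame $U$ such
that the machine halts before time $h(U)$''. Its limiting probability is $1$ if
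the machine halts, and $0$ otherwise. \done

\section{Three Calculations}

\subsection{The Size of $\Gamma(G)$ When $c=1$}

For any $c$, put $\phi(v)=\deg_H(v)-2$ for $v\in H$, and $\phi(v)=0$ otherwise.
Then $\sum\phi=2(e(H)-v(H))$. Deleting a bad vertex $v$ lowers the number of
edges minus vertices by at most $\phi(v)+1\le2\phi(v)$. Passing to a core does not
lower it. Since $N=2(e(H')-v(H'))$,
\begin{equation}\label{count}
N\ge\sum_v\phi(v)-4\sum_{v\ \rm bad}\phi(v).
\end{equation}

Now let $np=1+\epsilon$ with $\epsilon\to0$ and $\epsilon^3n=\lambda(n)^3\to\infty$.
Take $\mathcal T=\emptyset$, so that $H$ is the core of $G$. W.h.p.\ only the
largest component is complex \cite[Chapter 5]{JLR}. Ding, Kim, Lubetzky and Peres
\cite[Theorem 2]{DKLP} prove that a property holds w.h.p.\ for this component if
it does so in the following model.

Let $\mu<1$ satisfy $\mu e^{-\mu}=(1+\epsilon)e^{-1-\epsilon}$. Let $\Lambda$ be
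normal with mean $1+\epsilon-\mu$ and variance $1/(\epsilon n)$. Take $n$
independent Poisson$(\Lambda)$ variables, conditioned so that those which are at
least $3$ have an even sum. Form a random multigraph with these latter values as
degrees. Replace its edges by paths of independent geometric lengths with mean
$1/(1-\mu)$. Attach an independent PGW$(\mu)$ tree to every vertex.

Here w.h.p.\ $\Lambda\sim2\epsilon$. So w.h.p.\ the multigraph has
$N_3\sim\frac43\epsilon^3n$ vertices of degree $3$, and its vertices of higher
degree have total degree $o(N_3)$. A path has at least $4L+2$ interior vertices
with probability $1-o(1)$. Disjoint pairs of interior vertices are independently
mixed, with probability tending to $2e^{-1}(1-e^{-1})$.

Fix $L$ so large that a path is too short, or lacks two mixed pairs in one of its
two stubs, with probability below $1/100$. These events are independent for
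different paths. So w.h.p.\ at most a fiftieth of the $(\frac32+o(1))N_3$ paths
fail, and at most $(0.06+o(1))N_3$ vertices of degree $3$ are bad. By
(\ref{count}), $N_3/2\le N\le N_3$. This is Proposition 6 for $c=1$.

\subsection{The Size of $\Gamma(G)$ When $c>1$}

Here $\lambda(n)^3\sim(c-1)^3n$, so we need only show that $N=\Omega(n)$. The seeds
will be chosen to make $G[W]$ barely supercritical.

\smallskip\noindent{\em Passing to the tree.} Let $H_j$ be what remains of $G[W]$
after $j$ rounds of deleting all vertices of degree at most $1$. Let $l_j$ be the
number of vertices deleted in the next round. Put
$\phi_j(v)=\max(\deg_{H_j}(v)-2,0)$ on $H_j$, and $\phi_j(v)=0$ elsewhere. Define
{\em $j$-good} like good, with $H_j$ in place of $H$.

We have $\phi\le\phi_j$, and
$\sum\phi\ge2(e(H_j)-v(H_j))\ge\sum\phi_j-2l_j$. A $j$-good vertex that has degree
$3$ in $H$ is good, so no bad vertex is $j$-good. By (\ref{count}),
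\[ N\ge\sum_v\phi_j(v)-2l_j-4\sum_{v\ \text{not $j$-good}}\phi_j(v). \]
Each term is a sum over $v$ of a function of a bounded neighborhood of $v$, and
that function is at most $1+\deg v$. The graph $G$ converges locally in
probability to a PGW$(c)$ tree with root $o$ \cite[Chapter 2]{vdH}, and its
degrees are uniformly integrable. So each sum, divided by $n$, tends in
probability to the corresponding expectation at $o$.

Now let $j\to\infty$. On the tree, $H_j$ decreases to the union $H_\infty$ of the
doubly infinite paths inside $W$, and it stabilizes on each finite set. The
probability that $o$ is deleted in round $j+1$ tends to $0$. By dominated
convergence it suffices to arrange that
\begin{equation}\label{goal}
E[\phi_\infty(o)]-4E[\phi_\infty(o);\ o\mbox{ not good}]>0,
\end{equation}
where goodness now refers to $H_\infty$.

\smallskip\noindent{\em The thinned tree.} Let $\pi$ be the law of PGW$(c)$, and put
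$\sigma=\pi(\mathcal T)$. The subtrees at the children of the root form a Poisson
process of intensity $c\pi$. When the root has at least two infinite branches, a
vertex is a seed exactly when the subtree at one of its children is in
$\mathcal T$. Only that case matters in (\ref{goal}), so we adopt this definition.

Let $\mathcal A_j$ be the set of trees with no seed at depth at most $j$, and put
$\alpha_j=\pi(\mathcal A_j)$, with $\alpha_{-1}=1$. A tree is in $\mathcal A_j$
exactly when all its child subtrees are in $\mathcal A_{j-1}\setminus\mathcal T$.
Forks contain no seeds, so $\mathcal T\subseteq\mathcal A_{j-1}$. Therefore
\begin{equation}\label{rec}
\alpha_j=\exp\big(-c(1-\alpha_{j-1}+\sigma)\big).
\end{equation}

A child of a vertex of $W$ lies in $W$ exactly when its subtree is in
$\mathcal A_R$. Let $\mathcal I$ be the set of trees with an infinite path
descending from the root along which every subtree is in $\mathcal A_R$. Put
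$\theta=c\pi(\mathcal I)$. Let $b_h>0$ be the probability of such a path with $h$
vertices. Once $h$ is too large for a fork in $\mathcal T$ to contain the path, we
have $b_{h+1}=\alpha_R(1-e^{-cb_h})$. Hence, if $c\alpha_R>1$, then $\theta$ is the
positive root of
\[ \theta=c\alpha_R(1-e^{-\theta}). \]
This root tends to $0$ as $c\alpha_R\downarrow1$.

Given that the tree is in $\mathcal A_R$, the root has Poisson$(\theta)$ child
subtrees in $\mathcal I$. A tree conditioned to be in $\mathcal I$ has the same
number, conditioned to be positive, so it has exactly one with probability
$1-O(\theta)$. Independently it has Poisson$(m)$ other child subtrees, where
$m=c(\alpha_{R-1}-\sigma)-\theta$. A single leaf is one of the possible other
subtrees, so $ce^{-c}\le m\le c$.

It follows that successive pairs along a stub are independently mixed, with
probability at least some $\kappa(c)>0$. Choose $L$, depending only on $c$, so that
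$3\Pr[\mathrm{Bin}(L,\kappa)\le1]\le1/20$. A root of degree $3$ in $H_\infty$ then
fails to be good with probability at most $1/20+O(L\theta)$. The left side of
(\ref{goal}) is at least
\[ \alpha_R\Big(\frac{\theta^3e^{-\theta}}6\big(1-\tfrac15-O(L\theta)\big)-O(\theta^4)\Big). \]
This is positive if $1<c\alpha_R<1+\delta$, for a suitable $\delta=\delta(c)>0$.

\smallskip\noindent{\em Choosing the seeds.} Put $\beta=ce^{-c}<1$. There are
$\lfloor(d-1)/2\rfloor$ forks with $d$ nonroot vertices, and each has probability
$e^{-c}\beta^d$. Choose $d_0$ with $\lfloor(d_0-1)/2\rfloor\ge1/\beta$, and put
$\sigma_0=e^{-c}\beta^{d_0-1}$. Greedy expansion in powers of $\beta$ shows that the
values $\pi(\mathcal T)$, for finite $\mathcal T$, are dense in $[0,\sigma_0]$.

For $\sigma=\sigma_0$, the sequence (\ref{rec}) decreases to a fixed point $\alpha$
of the map $x\mapsto e^{-c(1-x+\sigma_0)}$. This map is convex and is less than $1$
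at $x=1$, so its derivative at $\alpha$, which is $c\alpha$, is less than $1$. Fix
$R$ such that $c\alpha_R<1$ when $\sigma=\sigma_0$. When $\sigma=0$ we have
$c\alpha_R=c>1$. By continuity, $1<c\alpha_R<1+\delta$ on an open interval of values
of $\sigma$ in $(0,\sigma_0)$. Choose $\mathcal T$ with $\pi(\mathcal T)$ in this
interval. This proves Proposition 6. \done

\subsection{Paths and Cycles in $\Gamma_N$}

We prove Proposition 9. The expansion and distance arguments follow the familiar
ones of \cite{Bo} and \cite{BF}. Write $t=\log_2N$.

\smallskip\noindent{\em Expansion.} A given set of $2u$ half-edges is paired within
itself with probability $\binom{3N/2}{u}/\binom{3N}{2u}\le1/\binom{3N/2}{u}$. Suppose
that $z<s/F$ edges leave a set of $s\le N/2$ vertices. Put $u=(3s-z)/2$, so that
$1.4s\le u\le1.5s$ when $F\ge5$. Then
\[ \binom{3N/2}{u}\ge\binom Ns\binom{N/2}{u-s}\ge\binom Ns(N/s)^{0.4s}. \]
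For large $F$ we have $\sum_{z<s/F}\binom{3s}{z}\le2^{0.1s}$. So expansion fails with
probability at most $\sum_{1\le s\le N/2}2^{0.1s}(s/N)^{0.4s}=o(1)$.

\smallskip\noindent{\em First moments.} The expected number of copies of a multigraph
with $v$ vertices and $e$ edges is at most $(N)_v6^v/\prod_{i=1}^e(3N-2i+1)$. This is
at most $2^{v+1}$ if $e=v$, and at most $2^{v+2}/N$ if $e=v+1$.

The expected number of red cycles of length at least $a$ is therefore $O(32^{-a})$.
There are at most $3N2^{j-2}$ directed paths with $j\ge2$ vertices, so a red path with
more than $t/5+a$ vertices has probability $O(32^{-a})$. Two disjoint cycles of length
at most $k$ and a minimal path joining them form a graph with $e=v+1$. There are at
most $k^2$ such graphs for each $v$. So a joining path with fewer than $t-a$ vertices
has probability $O(k^24^k2^{-a})$.

\smallskip\noindent{\em A long red path.} Let $j=\lfloor t/5\rfloor-b$ with $b$ fixed.
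The expected number of vertices within distance $2j$ of a cycle of length at most $2j$
is $O(j2^{4j})=o(N)$. So w.h.p.\ at least $N/2$ vertices are not of this kind. Fix such
a pairing. Let $Y$ count the red directed paths with $j$ vertices that start at these
vertices. Then
\[ EY\ge\tfrac N2\cdot3\cdot2^{j-2}\cdot64^{-j}\ge\tfrac38\,32^b. \]
If two of the paths meet, their union contains no cycle, so their intersection is a
path. For a given path, at most $6(i+1)^22^i$ paths meet it and have exactly $i$
vertices outside it. Hence
\[ \mathrm{Var}\,Y\le EY\sum_{i\ge0}6(i+1)^232^{-i}\le7EY. \]
By Chebyshev's inequality, $\Pr[Y=0]=O(32^{-b})$.

\smallskip\noindent{\em A short joining path.} The numbers of cycles of lengths
$\ell=1,\dots,k$ tend to independent Poisson variables with means $2^\ell/2\ell$
\cite[Chapter 9]{JLR}. By the first moment bound, w.h.p.\ these cycles are pairwise
disjoint. Fix $k$ so that there are at least two of them with probability at least
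$1-\eta/2$ for large $N$. The expected number of pairs of such cycles is $O_k(1)$.

Condition on two given disjoint cycles being present. The remaining half-edges are
then uniformly paired. Choose one of them on each cycle, and explore from both,
generation by generation, up to generation $d=\lceil t/2\rceil+b$. Without collisions
each side would end with $2^d$ unpaired half-edges. A step hits a vertex already
reached with probability $O(2^d/N)$. Generation $i$ takes at most $2^{i+1}$ steps, and
a collision there costs at most $2^{d-i+1}$ final half-edges. The expected loss is thus
$O(d4^d/N)=O(\log N)$. So w.h.p.\ each side ends with at least $2^{d-1}$ unpaired
half-edges.

Pair those on the first side one at a time. The probability that none is paired with
one on the second side is at most
\[ \Big(1-\frac{2^{d-1}}{3N}\Big)^{2^{d-2}}\le e^{-4^b/24}. \]
Otherwise the cycles are joined by a path with at most $2d+2\le t+2b+4$ vertices. The
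expected number of pairs of disjoint short cycles not so joined is therefore
$O_k(e^{-4^b/24})+o(1)$. Choosing $b$ large, and then $a$ large, completes the proof.
\done

\renewcommand{\refname}{\normalsize References.}
\end{document}
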